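\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Threshold effects in the hadron spectrum: optimal bounds on the quark-antiquark content from phase shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupled-channels quark models describe the mesons found near thresholds as mixtures of $q\bar q$ and two-meson states. The probabilities they assign depend on the pair-creation vertex and on the bare states retained, and for the $D_{s0}^\ast(2317)$ they differ by a factor of two.

In this work we derive bounds that hold for all such models. The eigenphase sum in a finite energy window limits the weight that any bare state can have below any energy. The numbers of bare states and channels, the vertices and the range of the forces are arbitrary. Of the direct meson-meson interaction one needs only its phase shift, or that it is not repulsive. The bounds cover ground states, sets of bound states and resonances, and they are attained.

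The approximate compositeness formula of Li, Guo, Pang and Wu becomes a rigorous inequality, and Weinberg's relation acquires an explicit one-sided error term. Central lattice values give a $c\bar s$ probability of at most $59\%$ for the $D_{s0}^\ast(2317)$.
\end{abstract}

\section{Introduction}

Since the discovery of the $D_{s0}^\ast(2317)$ and the $X(3872)$ in 2003, many heavy mesons have been found close to two-meson thresholds and far from their quark-model masses. A recent example is the $B_{s0}^\ast(5700)$~\cite{LHCb}. For each of them one would like to know the probability $Z$ of its quark-antiquark component.

Ortega, Segovia, Entem and Fern\'andez~\cite{OSEF} addressed this question by coupling the states of a constituent quark model to the nearby channels through a $^3P_0$ vertex. They obtained masses and Fock probabilities in the charmonium and heavy-strange sectors, among them $Z=66.3\%$ for the $D_{s0}^\ast(2317)$ and $61.2\%$ for the $B_{s0}^\ast$. As they point out, other studies find a $DK$ probability near $70\%$, that is, $Z$ near $30\%$~\cite{MT}. Later calculations add chiral interactions, more channels and the new data~\cite{AFNO,AEFN,He,QM26}. Each result belongs to a particular vertex, regulator and set of bare states.

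Less is known in general. Weinberg's relation~\cite{W} has range corrections of unspecified size, and the spatial interpretation of Bruns~\cite{Bruns} needs a finite interaction radius. The work closest to ours is that of Li, Guo, Pang and Wu~\cite{LGPW}. For one channel with one bound state of binding energy $B$ they found
\begin{equation}\label{LGPW}
Z=\exp\Big(-\frac1\pi\int_0^\infty\frac{\pi-\delta(E)}{E+B}\,dE\Big),
\end{equation}
written here with $\delta(0)=\pi$. They also noted that truncating the integral gives an upper bound on $Z$. Their derivation drops the non-pole term of the Low equation, uses a separable amplitude and excludes Castillejo-Dalitz-Dyson zeros. The phase in Eq.~(\ref{LGPW}) therefore only approximates the physical one, with an error that they describe as hard to quantify. A direct meson-meson force and additional bare states, which are normal ingredients of a quark model, lie outside this derivation.

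In this work we remove these restrictions. For a system with one bound state, our result reads
\begin{equation}\label{main}
Z\le\exp\Big(-\frac1\pi\int_0^\Lambda\frac{[\pi-\delta(E)+\delta_V(E)]_+}{E+B}\,dE\Big)
\qquad\text{for every }\Lambda>0 ,
\end{equation}
where $[x]_+=\max(x,0)$. Here $\delta$ is the exact eigenphase sum, and $\delta_V$ is the same quantity with pair creation switched off. If the direct force is attractive, $\delta_V$ can be dropped and the bound contains only observables. Equation~(\ref{main}) is a special case of a comparison theorem for the whole energy distribution of a bare state, which also covers resonances. We then extend it to several bound states, make it two-sided for a single bare state, and show that it cannot be improved.

\section{The model}

\subsection{Coupled-channels Hamiltonian}

As in Ref.~\cite{OSEF}, a state consists of $N$ bare $q\bar q$ amplitudes and of two-meson wave functions in orthogonal channels. The Hamiltonian is
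\begin{equation}\label{H}
H=\begin{pmatrix}A&h\\ h^\dagger&M\end{pmatrix},\qquad A=H_0+V .
\end{equation}
The operator $H_0$ contains the thresholds and the kinetic energies, relativistic or not. The direct interaction $V$ may be nonlocal, as a resonating-group kernel is. We take $A$ self-adjoint and bounded below. The matrix $M$ is the Hermitian $N\times N$ bare mass matrix, and the $N$ columns of $h$ are arbitrary normalizable vertices.

The number $N$ is finite, but our upper bounds do not depend on it. Closed channels expanded in a finite basis may thus be counted as bare states. In that case $Z$ includes their probability, and $V$ refers only to the remaining channels.

Energies are measured from the lowest threshold, and $E_1$ is the bottom of the spectrum of $H$. Let $Q$ project on the bare states. A normalized bound state $\psi$ has $Z=\|Q\psi\|^2$.

A resonance has no normalizable wave function, so we use the spectral density of the bare state, as in Ref.~\cite{Baru}. For a unit vector $\varphi\in\mathbb C^N$, define a probability measure $\nu_\varphi$ by
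\begin{equation}
f_\varphi(z)=\langle\varphi|(H-z)^{-1}|\varphi\rangle=\int\frac{d\nu_\varphi(E)}{E-z},
\qquad W_\varphi(x)=\nu_\varphi\big((-\infty,x]\big).
\end{equation}
Then $W_\varphi(x)$ is the total weight of $\varphi$ in the physical states of energy at most $x$. The mean of $\nu_\varphi$ is $\langle\varphi|M|\varphi\rangle$.

\subsection{Phase shifts}

Eliminating the two-meson components gives
\begin{equation}
Q(H-z)^{-1}Q=D(z)^{-1},\qquad D(z)=M-z-h^\dagger(A-z)^{-1}h .
\end{equation}
For ${\rm Im}\,z>0$ we have ${\rm Im}\,D(z)\le-{\rm Im}\,z$, so the eigenvalues $\lambda_j(z)$ of $D(z)$ lie in the open lower half-plane. Define
\begin{equation}
\xi(z)=-\frac1\pi\sum_{j=1}^N\arg\lambda_j(z),\qquad -\pi<\arg\lambda_j<0 .
\end{equation}
This is a continuous branch of $-\pi^{-1}\arg\det D$, and hence a bounded harmonic function. Its boundary value $\xi(E)$ exists almost everywhere and satisfies $0\le\xi\le N$. It is a form of Krein's spectral shift function~\cite{BY}. We recall its physical meaning.

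Below threshold, or at any energy in a finite box, $\xi(E)$ counts the negative eigenvalues of $D(E)$. Since $H-E$ is congruent to $(A-E)\oplus D(E)$,
\begin{equation}\label{count}
\xi(E)=n_H(E)-n_A(E),
\end{equation}
where $n_H$ and $n_A$ count the levels of $H$ and $A$ below $E$.

Above threshold, let $V$ be short-ranged, and let $g(E)$ be the on-shell vertex dressed by $V$. With $D_\pm=D(E\pm i0)$ one has $D_--D_+=2\pi i\,g^\dagger g$. The two-potential formula reads $S=S_A(1+2\pi i\,gD_+^{-1}g^\dagger)$, where $S_A$ is the $S$ matrix of $A$. Using $\det(1+XY)=\det(1+YX)$, we obtain the Birman-Krein relation
\begin{equation}
\frac{\det S}{\det S_A}=\frac{\det D_-}{\det D_+}=e^{2\pi i\xi(E)} .
\end{equation}
Write $\det S=e^{2i\delta}$ and $\det S_A=e^{2i\delta_V}$. We set $\delta=\pi n_H$ and $\delta_V=\pi n_A$ below threshold, and follow both continuously above it. Then
\begin{equation}\label{xi}
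\xi=(\delta-\delta_V)/\pi .
\end{equation}
In Eq.~(\ref{xi}) we assume the usual situation in which $D_+$ is continuous and invertible at and above threshold. Every resonance, however narrow, must be included in $\delta$. The theorems below are stated in terms of $\xi$ and need no such regularity.

If $V\le0$ as an operator, then $\delta_V\ge0$, because a perturbation of definite sign has a spectral shift of definite sign~\cite{BY}. We call the direct interaction \emph{non-repulsive} whenever $\delta_V\ge0$ in the window considered.

The input to our bounds is an energy $\Lambda>E_1$ and a function $\bar\xi$ with
\begin{equation}
\xi(E)\le\bar\xi(E)\qquad\text{for }E_1<E<\Lambda .
\end{equation}
If $\delta_V$ is known we take $\bar\xi=\xi$. For a non-repulsive interaction we may take $\bar\xi=\delta/\pi$.

\subsection{Energy distribution of a bare state}

We use the exponential representation of Herglotz functions~\cite{AD}, also called the Markov-Krein correspondence~\cite{Kerov}. Call a measurable function $\eta$ \emph{admissible} if $0\le\eta\le1$, it vanishes below some energy, and $1-\eta$ is integrable at $+\infty$. Admissible functions correspond one to one to probability measures $\nu[\eta]$ that are bounded below and have a finite mean. The correspondence is
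\begin{equation}\label{exp}
f[\eta](z)=\int\frac{d\nu[\eta](E)}{E-z}
=\frac1{E_\ast-z}\exp\int\frac{\eta(E)-\theta(E-E_\ast)}{E-z}\,dE ,
\end{equation}
where $\theta$ is the unit step and the right-hand side does not depend on the real number $E_\ast$. Conversely, $\pi\eta(E)=\arg f(E+i0)$.

Two consequences of Eq.~(\ref{exp}) will be needed:
\begin{align}
\int E\,d\nu[\eta]&=E_\ast+\int\big[\theta(E-E_\ast)-\eta(E)\big]\,dE ,\label{mean}\\
\nu[\eta](\{E_\ast\})&=\exp\Big(-\int\frac{|\eta(E)-\theta(E-E_\ast)|}{|E-E_\ast|}\,dE\Big).\label{atom}
\end{align}
The first is the expansion at $z\to-\infty$. The second follows from $\nu(\{E_\ast\})=\lim_{y\downarrow0}y|f(E_\ast+iy)|$ by monotone convergence, since $(\eta-\theta)(E-E_\ast)$ is nowhere positive.

Let $\eta_\varphi$ be the admissible function of $\nu_\varphi$. It vanishes below $E_1$. It is not observable when $N>1$, but the first lemma shows that it is bounded by $\xi$.

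\begin{lemma}\label{L1}
Let $\xi_\varphi$ be the function $\xi$ of the model obtained by deleting the bare state $\varphi$. Then $\eta_\varphi=\xi-\xi_\varphi$. In particular $\eta_\varphi\le\min(1,\xi)$, and $\eta_\varphi=\xi$ if $N=1$.
\end{lemma}

\begin{proof}
The smaller model again has the form (\ref{H}), so $\xi_\varphi\ge0$. Its matrix $D_\varphi$ is the compression of $D$ to the orthogonal complement of $\varphi$. Cramer's rule gives $f_\varphi=\det D_\varphi/\det D$.

The functions $\pi^{-1}\arg f_\varphi(z)$ and $\xi(z)-\xi_\varphi(z)$ are continuous in the upper half-plane, so they differ there by a constant even integer. For $z=iy$ with $y\to\infty$ we have $D\simeq-iy$ and $f_\varphi\simeq i/y$, and both functions tend to $1/2$. They therefore coincide, and so do their boundary values.
\end{proof}

The second lemma says that raising the phase moves weight to lower energies. A related comparison for transition measures of Young diagrams appears in Ref.~\cite{Sniady}.

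\begin{lemma}\label{L2}
If $\eta\le\eta'$ are admissible, then $\nu[\eta]((-\infty,x])\le\nu[\eta']((-\infty,x])$ for every $x$.
\end{lemma}

\begin{proof}
Let $\tilde\eta$ equal $\eta$ below $x$ and $\eta'$ above $x$. Denote the measures of $\eta,\tilde\eta,\eta'$ by $\nu,\tilde\nu,\nu'$. By Eq.~(\ref{exp}),
\[
\frac{f[\tilde\eta]}{f[\eta]}=\exp\int_x^\infty\frac{\eta'-\eta}{E-z}\,dE,\qquad
\frac{f[\eta']}{f[\tilde\eta]}=\exp\int_{-\infty}^x\frac{\eta'-\eta}{E-z}\,dE .
\]
The first ratio is analytic and at least $1$ for real $z<x$. By Stieltjes inversion it equals $d\tilde\nu/d\nu$ there, so $\nu((-\infty,x))\le\tilde\nu((-\infty,x))$.

The second ratio is analytic and lies in $(0,1]$ for real $z>x$. Hence $\nu'((x,\infty))\le\tilde\nu((x,\infty))$.

All three measures have unit mass, so $\nu((-\infty,x))\le\nu'((-\infty,x])$. Apply this at $x+\epsilon$ and let $\epsilon\downarrow0$.
\end{proof}

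\section{Results}

\subsection{Quark-antiquark content of bound states and resonances}

From the input we build the admissible function
\begin{equation}
\bar\eta(E)=\begin{cases}0,&E<E_1,\\ \min(1,\bar\xi(E)),&E_1<E<\Lambda,\\ 1,&E>\Lambda,\end{cases}
\end{equation}
and the measure $\bar\nu=\nu[\bar\eta]$, which Eq.~(\ref{exp}) gives explicitly.

\begin{theorem}\label{T1}
For every Hamiltonian (\ref{H}), every normalized bare state $\varphi$ and every $x$,
\begin{equation}\label{W}
W_\varphi(x)\le\bar\nu\big((-\infty,x]\big).
\end{equation}
If $E_1$ is a bound state, its total bare probability obeys
\begin{equation}\label{Z}
Z\le\bar Z\equiv\exp\Big(-\int_{E_1}^\Lambda\frac{[1-\bar\xi(E)]_+}{E-E_1}\,dE\Big).
\end{equation}
The lowest bare mass obeys
\begin{equation}\label{M}
M_{\min}-E_1\ge\int_{E_1}^\Lambda[1-\bar\xi(E)]_+\,dE .
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{L1} gives $\eta_\varphi\le\bar\eta$, and Lemma~\ref{L2} then gives Eq.~(\ref{W}).

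If the bound state $\psi$ has $Z>0$, choose $\varphi=Q\psi/\|Q\psi\|$. Then $Z=|\langle\varphi|\psi\rangle|^2\le W_\varphi(E_1)\le\bar\nu(\{E_1\})$, and the last quantity equals $\bar Z$ by Eq.~(\ref{atom}).

For Eq.~(\ref{M}), take for $\varphi$ the lowest eigenvector of $M$ and use $\eta_\varphi\le\bar\eta$ in Eq.~(\ref{mean}) with $E_\ast=E_1$.
\end{proof}

Equation~(\ref{main}) follows from Eqs.~(\ref{xi}) and (\ref{Z}) on discarding the non-negative contribution from below threshold.

Some information on $V$ is unavoidable, since Fock probabilities change under unitary transformations that preserve the $S$ matrix~\cite{FH}. For example, take $h=0$, one bare state below threshold and a repulsive $V$. Then $Z=1$ although $\delta<\pi$, so Eq.~(\ref{LGPW}) fails even as a bound. The theorem shows that repulsion is the only way in which the bound can fail.

For states above threshold the relevant statement is Eq.~(\ref{W}). Suppose that there is no bound state and that $\delta-\delta_V\le\pi s$ up to $\Lambda$, with $0<s<1$. Then $f[\bar\eta]=(-z)^{-s}(\Lambda-z)^{s-1}$. For $0<x<\Lambda$ and every bare state we obtain
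\begin{equation}
W_\varphi(x)\le\frac{\sin\pi s}{\pi}\int_0^{x/\Lambda}u^{-s}(1-u)^{s-1}\,du ,
\qquad M_{\min}\ge(1-s)\Lambda .
\end{equation}
At fixed $x/\Lambda$ the first bound vanishes linearly with $s$. A threshold structure with little phase motion therefore carries little weight of any $q\bar q$ state, whatever the vertices.

\subsection{Several bound states}

A second bound state raises $\xi$ by one and can make Eq.~(\ref{Z}) empty. The phase then constrains the states jointly. Let $\psi_1,\dots,\psi_n$ be orthonormal bound states with energies $E_1\le\dots\le E_n<\Lambda$. Put $c_k=Q\psi_k$ and $\mathsf Z_{jk}=\langle c_j|c_k\rangle$. The diagonal entries of $\mathsf Z$ are the bare probabilities of the states. Define
\begin{equation}
d=[n-\bar\xi]_+,\qquad d_k=\min\big(1,[d-k+1]_+\big),
\end{equation}
so that $\sum_{k=1}^nd_k=d$.

\begin{theorem}\label{T2}
For every Hamiltonian (\ref{H}),
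\begin{equation}\label{det}
\det\mathsf Z\le\exp\Big(-\sum_{k=1}^n\int_{E_n}^\Lambda\frac{d_k(E)}{E-E_k}\,dE\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the $c_k$ are linearly independent. Orthonormalize them in the order $c_n,\dots,c_1$. This gives vectors $v_k$ with $c_k\in{\rm span}(v_k,\dots,v_n)$ and $\det\mathsf Z=\prod_k|\langle v_k|c_k\rangle|^2$.

Let $H_k$ be the model with $v_1,\dots,v_{k-1}$ deleted, and let $\xi_k$ be its function $\xi$. The state $\psi_k$ has no component along the deleted vectors, so it is still an eigenstate of $H_k$ with energy $E_k$. By Lemma~\ref{L1}, the bare state $v_k$ of $H_k$ has the admissible function $\eta_k=\xi_k-\xi_{k+1}$. Equation~(\ref{atom}) gives
\[
|\langle v_k|c_k\rangle|^2\le\nu[\eta_k](\{E_k\})\le\exp\Big(-\int_{E_n}^\Lambda\frac{1-\eta_k}{E-E_k}\,dE\Big).
\]
Now $\sum_k\eta_k=\xi-\xi_{n+1}\le\bar\xi$. At each energy the numbers $1-\eta_k$ thus lie in $[0,1]$ and add up to at least $d$. The weights $1/(E-E_k)$ are positive and do not decrease with $k$. The weighted sum is therefore smallest for $1-\eta_k=d_k$. Multiplying the $n$ inequalities gives Eq.~(\ref{det}).
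\end{proof}

\subsection{A single bare state}

The $0^{++}$ and $2^{++}$ calculations near $3.9$~GeV in Ref.~\cite{OSEF}, and those of the $0^+$ heavy-strange mesons, each retain one bare state. In this case the bound has a counterpart from below.

\begin{theorem}\label{T3}
Let $N=1$, with bare mass $M$. Then $\nu_\varphi=\nu[\xi]$ for any $V$ and any number of channels. Take $\bar\xi=\xi$ and put
\[
R=M-E_1-\int_{E_1}^\Lambda(1-\xi)\,dE\ \ge0 .
\]
On $y<\Lambda$ the measures satisfy
\begin{equation}\label{two}
\frac{\Lambda-y}{\Lambda+R-y}\,d\bar\nu(y)\le d\nu_\varphi(y)\le d\bar\nu(y).
\end{equation}
In particular, $\bar Z\,(\Lambda-E_1)/(\Lambda+R-E_1)\le Z\le\bar Z$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{L1}, and Eq.~(\ref{mean}) gives $R=\int_\Lambda^\infty(1-\xi)\,dE$. As in Lemma~\ref{L2}, for $y<\Lambda$,
\[
\frac{d\nu_\varphi}{d\bar\nu}(y)=\exp\Big(-\int_\Lambda^\infty\frac{1-\xi}{E-y}\,dE\Big).
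\]
The integral is non-negative. Since $0\le1-\xi\le1$ and $1/(E-y)$ decreases, it is largest when $1-\xi$ equals $1$ on $(\Lambda,\Lambda+R)$ and $0$ beyond. Its value is then $\ln[(\Lambda+R-y)/(\Lambda-y)]$.
\end{proof}

Letting $\Lambda\to\infty$ identifies the correction to Eq.~(\ref{LGPW}). If $N=1$ and $A$ has no bound state, the formula becomes exact when $\delta$ is replaced by $\delta-\delta_V$.

\subsection{Optimality}

\begin{theorem}\label{T4}
Let $\bar\xi$ count $n\ge0$ prescribed bound states below threshold. On $[0,\Lambda]$ let it be non-negative and H\"older continuous, with $\bar\xi(0)=n$. There is a one-channel model with $V=0$ and $\delta=\pi\bar\xi$ below $\Lambda$ in which one bare state gives equality in Eq.~(\ref{W}) for all $x$. For $n\ge1$, this model also gives equality in Eq.~(\ref{Z}), and there is a model with the same data that gives equality in Eq.~(\ref{det}).
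\end{theorem}

\begin{proof}
Let $\eta_1,\dots,\eta_N$ be admissible functions with the following properties. Each is zero or a single step $\theta(E-E_k)$ below threshold, is continuous at $0$, is H\"older continuous on $[0,\Lambda]$, and equals $1$ above $\Lambda$. We first build a model with $\xi=\sum_k\eta_k$.

The measure $\nu[\eta_k]$ has compact support and $-1/f[\eta_k]$ is a Herglotz function. Hence
\[
\frac1{f[\eta_k](z)}=m_k-z-\int\frac{d\rho_k(E)}{E-z}
\]
with $m_k$ real and $\rho_k$ a finite positive measure. By Eq.~(\ref{exp}) and H\"older continuity, $1/f[\eta_k]$ is locally bounded up to the real axis. At the steps of $\eta_k$, which are all upward, it vanishes. It is real outside $[0,\Lambda]$. Thus $\rho_k$ has a bounded density supported in $[0,\Lambda]$.

Start from the free one-channel Hamiltonian $H_{N+1}=H_0$, and suppose that $H_{k+1}$ has been built. Finite-rank perturbations preserve the absolutely continuous spectrum~\cite{Kato}, which here is $[0,\infty)$. The absolutely continuous subspace of $H_{k+1}$ therefore contains a vector $w_k$ with spectral measure $\rho_k$. Add a bare state $v_k$ through
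\[
H_k=\begin{pmatrix}H_{k+1}&w_k\\ w_k^\dagger&m_k\end{pmatrix}.
\]
Then $\langle v_k|(H_k-z)^{-1}|v_k\rangle=f[\eta_k]$. The bound states of $H_{k+1}$ are orthogonal to $w_k$ and remain bound states of $H_k$. The final operator $H_1$ has the form (\ref{H}) with $V=0$, and Lemma~\ref{L1} gives $\xi=\sum_k\eta_k$.

For Eq.~(\ref{W}), take an integer $N\ge\max(1,\sup\bar\xi)$ and $\eta_k=\min(1,[\bar\xi-k+1]_+)$ below $\Lambda$. These functions add up to $\bar\xi$, and $\eta_1=\bar\eta$. Hence $\nu_{v_1}=\bar\nu$. Its atom at $E_1$ gives $Z\ge\bar Z$, so Eq.~(\ref{Z}) is an equality.

For Eq.~(\ref{det}), replace $\eta_k$ on $[0,\Lambda]$ by $1-d_k$ for $k\le n$. The sum is unchanged. The matrix $\langle v_j|\psi_k\rangle$ with $j,k\le n$ is triangular. By Eq.~(\ref{atom}), its squared determinant is the right-hand side of Eq.~(\ref{det}). Since $\det\mathsf Z$ is at least this large, equality holds.
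\end{proof}

The same construction, with a larger window, shows that neither side of Eq.~(\ref{two}) can be improved. The two sides are approached by placing the missing area $R$ directly above $\Lambda$ or far above it.

\subsection{Weak binding and finite volume}

Consider one bound state at $E_1=-\gamma^2/2\mu$, with $E=k^2/2\mu$. An effective-range formula with $r<0$ is equivalent to
\begin{equation}\label{ere}
\pi-\delta=\arctan\frac k\gamma-\arctan\frac k\beta,\qquad r=-\frac2{\beta-\gamma},
\end{equation}
and Weinberg's value of $Z$ is $Z_W=2\gamma/(\gamma+\beta)$.

\begin{corollary}
Let the direct interaction be non-repulsive. If $\pi-\delta$ is at least the value (\ref{ere}) for $k<K$, then
\begin{equation}
Z\le Z_W+(2-Z_W)\,\frac\gamma K .
\end{equation}
If the effective-range formula holds for $k<K$ with $r\ge0$, then $Z\le2\gamma/K$.
\end{corollary}

\begin{proof}
By Eq.~(\ref{main}), $Z\le e^{-J(K)}$ with
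\[
J(K)=\frac2\pi\int_0^K\Big(\arctan\frac k\gamma-\arctan\frac k\beta\Big)\frac{k\,dk}{k^2+\gamma^2}.
\]
The quantity $J(\infty)$ vanishes at $\beta=\gamma$ and has derivative $1/(\beta+\gamma)$ with respect to $\beta$. Hence $e^{-J(\infty)}=Z_W$.

The bracket is at most $\arctan(\beta/k)$. With $Y=\beta/K$ this gives
\[
J(\infty)-J(K)\le\frac2\pi\int_0^Y\frac{\arctan y}{y}\,dy\equiv\ln(1+Y)+u(Y).
\]
The function $Yu'(Y)=\frac2\pi\arctan Y-Y/(1+Y)$ changes sign under $Y\to1/Y$, so $u(Y)=u(1/Y)$. For $Y=\tan(\pi/4-t)$ with $0\le t\le\pi/4$, it equals $\frac12\tan t-2t/\pi$, which is not positive by convexity. Since $u(0)=0$, we have $u\le0$ everywhere.

Thus $Z\le Z_W(1+\beta/K)$, which is the first claim. For $r\ge0$ one has $\pi-\delta\ge\arctan(k/\gamma)$, and we let $\beta\to\infty$.
\end{proof}

In a box no phase-shift analysis is needed. Let $E_1\le E_2\le\dots$ be the levels of $H$, and $\epsilon_1\le\epsilon_2\le\dots$ those of $H_0$, in one symmetry sector.

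\begin{corollary}
If $V\le0$, the bare probability of the lowest level in the box obeys, for every $m$,
\begin{equation}\label{box}
Z_L\le\prod_{j=1}^m\min\Big(1,\frac{\epsilon_j-E_1}{E_{j+1}-E_1}\Big).
\end{equation}
\end{corollary}

\begin{proof}
The min-max principle gives $n_A\ge n_{H_0}$, so by Eq.~(\ref{count}) we may take $\bar\xi=n_H-n_{H_0}$. Since $\bar\xi\ge0$, we have $E_j\le\epsilon_j$. The intervals $\epsilon_j<E<E_{j+1}$ are therefore disjoint, and $\bar\xi=0$ on each of them. Inserting them in Eq.~(\ref{Z}) gives the product.
\end{proof}

The first factor is an overlap bound of Eckart's type~\cite{Eckart}, and related many-level estimates for Rayleigh-Ritz vectors are due to Weinberger~\cite{Weinberger}. For $N=1$ and $V=0$ the full product is the eigenvector-eigenvalue identity~\cite{DPTZ}.

\subsection{Heavy-strange low-lying spectrum}

We now insert published lattice results, assuming a non-repulsive direct interaction. In infinite volume we use non-relativistic kinematics and $k\cot\delta=1/a+rk^2/2$. We assume this form up to the momentum $K$ at which the $D_s\eta$ or $B_s\eta$ channel opens.

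For $r>0$, set $k=\gamma\tan t$ and $\kappa=\gamma/(2/r-\gamma)$. Equation~(\ref{Z}) becomes
\begin{equation}
\ln\bar Z=-\frac2\pi\int_0^{\arctan(K/\gamma)}\big[t+\arctan(\kappa\tan t)\big]\tan t\,dt .
\end{equation}
From their power series, the two terms of the integral are $0.693$ and $0.130$ for $DK$, and $0.441$ and $0.011$ for $BK$. Table~\ref{tab} shows the resulting bounds.

\begin{table}[ht]
\centering
\caption{\label{tab}Upper bounds on the bare probability for the central lattice parameters of Refs.~\cite{DK,BK}, compared with the model values of Ref.~\cite{OSEF}. Momenta are in MeV.}
\begin{tabular}{ccccccc}
\hline\hline
State & $a$ (fm) & $r$ (fm) & $\gamma$ & $K$ & $\bar Z$ & $Z$ in Ref.~\cite{OSEF}\\
\hline
$D_{s0}^\ast(2317)$ & $-1.33(20)$ & $0.27(17)$ & $168$ & $360$ & $0.59$ & $0.663$\\
$B_{s0}^\ast$ & $-0.85(10)$ & $0.03(15)$ & $236$ & $375$ & $0.75$ & $0.612$\\
\hline\hline
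\end{tabular}
\end{table}

No choice of vertices or bare states can combine $Z=0.663$ with the central $DK$ phase shift, unless the direct force is repulsive. This is not yet a statistically significant exclusion. Varying $a$ within its error moves $\bar Z$ between $0.53$ and $0.67$, and shortening the window to $K=260$~MeV gives $0.73$.

With $\mu=392$~MeV, Eq.~(\ref{M}) places the lowest bare $c\bar s$ state at least $58$~MeV above the physical one. For a single bare state and $V=0$, Theorem~\ref{T3} gives
\begin{equation}
0.59\times\frac{201\ {\rm MeV}}{143\ {\rm MeV}+M-E_1}\le Z\le0.59 .
\end{equation}
A mass shift of $160$~MeV, typical of the Godfrey-Isgur bare mass~\cite{GI}, leaves $0.39\le Z\le0.59$. Reaching $Z=0.30$ requires a shift of at least $250$~MeV, or else a direct force or additional states. This shows which ingredients the two competing descriptions of the $D_{s0}^\ast(2317)$ need in order to fit the same phase shift.

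For the bottom-strange sector we can also use the levels of the $2.9$~fm box in Table~3 of Ref.~\cite{BK}. In lattice units and relative to threshold, the $0^+$ levels are $-0.0324$, $0.0154$ and $0.1080$. The meson dispersion relations of Refs.~\cite{DK,BK} give $\epsilon_1=0$ and $\epsilon_2=0.0809$. Equation~(\ref{box}) then yields
\begin{equation}
Z_L\le0.68(6)\quad(m=1),\qquad Z_L\le0.55(6)\quad(m=2),
\end{equation}
with the errors propagated as uncorrelated. The second value neglects the $B_s\eta$ channel, as both Refs.~\cite{OSEF} and \cite{BK} do.

The three lowest $1^+$ levels are $-0.0358$, $-0.0022$ and $0.0118$. Two lie below threshold, so the first factor of Eq.~(\ref{box}) is trivial. Theorem~\ref{T2} still gives $\det\mathsf Z\le0.0358/0.0476=0.75$ for the two $B_{s1}$ states at central values. These probabilities refer to the box and should not be identified with infinite-volume ones.

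\section{Discussion}

We have shown that the Fock probabilities of coupled-channels quark models obey optimal bounds fixed by phase shifts in a finite window. Where Ref.~\cite{OSEF} gives values for one vertex and one set of bare states, Theorems~\ref{T1} and \ref{T2} constrain all choices at once. They also go beyond the formula of Ref.~\cite{LGPW}. No term of the scattering equation is dropped, direct forces and any number of bare states and open channels are allowed, and excited states and resonances are included.

The results have two limitations. First, they need the sign or the value of $\delta_V$, which is a property of the Hamiltonian and not of the $S$ matrix alone. Second, they constrain the composition of the states and do not predict their masses.

By Theorem~\ref{T4}, stronger bounds require more input. The most direct source is a wider window. The bound $\bar Z$ can only decrease as $\Lambda$ grows, and only the eigenphase sum is needed above inelastic thresholds. A coupled $DK$--$D_s\eta$ lattice calculation could therefore be inserted in Eq.~(\ref{Z}) directly.

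\end{document}
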